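\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,cite}
\usepackage[colorlinks=false]{hyperref}
\usepackage{mathpazo}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\def\t{\widetilde}

\title[Repairing Kahan discretizations of Nambu systems]
{Repairing the Kahan discretization of the Zhukovski--Volterra gyrostat
and of all quadratic Nambu systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Integrability of a Kahan discretization can sometimes be restored by letting its coefficients depend on the stepsize. So far this has been done for a few particular families. We do it for every system $\dot x=\nabla H\times\nabla K$ in dimension three, where $H$ and $K$ are arbitrary polynomials of degree at most two. The repaired map, two integrals and an invariant volume form are given explicitly. In particular, we obtain an integrable Kahan-type discretization of the Zhukovski--Volterra gyrostat with an arbitrary gyrostatic momentum; earlier results required one of its components to vanish. The repair involves skew-symmetric bilinear terms. We prove that, for the generic gyrostat, no symmetric adjustment of the coefficients has even one integral of the same form.
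\end{abstract}

\section{Introduction}

Let
\begin{equation}\label{ode}
\dot x=f(x)=Q(x)+Bx+c
\end{equation}
be a quadratic system on $\bbC^n$, with $Q$ homogeneous of degree two. Kahan's scheme \cite{K} with the stepsize $2\epsilon$ replaces $f$ by its polarization:
\begin{equation}\label{Kahan}
\frac{\t x-x}{2\epsilon}=f(x,\t x):=Q(x,\t x)+\frac12B(x+\t x)+c,
\end{equation}
where $Q(\cdot,\cdot)$ is symmetric, bilinear, and $Q(x,x)=Q(x)$. These equations can be solved rationally for either $x$ or $\t x$. Hirota and Kimura found that the resulting birational maps are integrable for the Euler and Lagrange tops \cite{HK,KH}. Many further integrable cases are collected in \cite{PPS,CMOQ,CMMOQ}.

Integrability is not always inherited, and Petrera, Suris and Zander \cite{PSZ} proposed a remedy. For the planar system
\begin{equation}\label{planar}
\dot x=2xy,\qquad \dot y=b+2cx+x^2-2y^2,
\end{equation}
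they obtained an integrable map by changing the coefficients in \eqref{Kahan} by $O(\epsilon^2)$, and they asked for such repairs in other cases. Schmalian, Suris and Tumarkin \cite{SST} repaired a planar family with sextic invariant curves.

The standard test case in dimension three is the Zhukovski--Volterra gyrostat,
\begin{equation}\label{ZV}
\dot x=x\times(Ax+\beta),\qquad A=\diag(A_1,A_2,A_3),\quad \beta=(\beta_1,\beta_2,\beta_3).
\end{equation}
Its Kahan map has two integrals if only one $\beta_k$ is non-zero \cite{PPS}. If two of them are non-zero, only one integral is known for general $A$. For that case, Alonso, Suris and Wei \cite{ASW} constructed an integrable Kahan-type map from two pencils of quadrics. We know of no integrable Kahan-type discretization of \eqref{ZV} with $\beta_1\beta_2\beta_3\neq0$ and distinct $A_k$.

The gyrostat is one of the \emph{quadratic Nambu systems}
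\begin{equation}\label{Nambu}
\dot x=\nabla H\times\nabla K,\qquad \deg H\le2,\quad \deg K\le 2.
\end{equation}
For homogeneous $H$ and $K$, Kahan's map needs no repair \cite{CMMOQ}. The difficulty lies in the linear terms of the Hamiltonians.

By a \emph{Kahan-type discretization} of \eqref{ode} we mean a system
\begin{equation}\label{type}
\frac{\t x-x}{2\epsilon}=f(x,\t x)+\epsilon^2g_\epsilon(x,\t x)+\epsilon W_\epsilon(x,\t x).
\end{equation}
Here $g_\epsilon$ is symmetric, $W_\epsilon$ is skew-symmetric, both are affine in each argument, and their coefficients are even analytic functions of $\epsilon$ near $0$. Since $W_\epsilon(x,x)=0$, both corrections are $O(\epsilon^2)$ along orbits. Like Kahan's scheme, \eqref{type} is birational, reversible and of second order. We call it \emph{symmetric} if $W_\epsilon=0$. The repairs in \cite{PSZ,SST} are symmetric; the use of general bilinear relations follows \cite{ASW}. A map in dimension three will be called \emph{integrable} if it has two independent rational integrals and an invariant rational volume form.

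The main result of this note is that \emph{every system \eqref{Nambu} with a non-zero vector field has an integrable Kahan-type discretization}. Section~\ref{sec ZV} treats the gyrostat, and Section~\ref{sec Nambu} the general case. Section~\ref{sec nogo} shows why the skew-symmetric terms are needed.

The proof uses the fact that the Hirota--Kimura Euler top is the standard Cremona involution of $\bbC P^3$ composed with projective maps. This fact, the associated net of quadrics, and the degree growth of such compositions are discussed in \cite{GG,ASW2}. What is new is the choice of projective maps which produces an arbitrary system \eqref{Nambu} in the continuous limit, together with the resulting integrals.

Throughout, $u\cdot v=\sum u_kv_k$ and $|u|^2=u\cdot u$, with no complex conjugation. Real data give real maps.

\section{First example: the Zhukovski--Volterra gyrostat}\label{sec ZV}

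System \eqref{ZV} is \eqref{Nambu} with
\begin{equation}\label{HK ZV}
H=\tfrac12|x|^2,\qquad K=\tfrac12\,x\cdot Ax+\beta\cdot x .
\end{equation}

\begin{theorem}\label{th ZV}
Let $A$ be diagonal, let $\beta$ be arbitrary, and let $1+\epsilon^2|\beta|^2\ne0$. Define $p$ and $q$ by the linear substitutions
\begin{equation}\label{pq}
x=p+\epsilon\,\beta\times p,\qquad \t x=q-\epsilon\,\beta\times q .
\end{equation}
Then the equation
\begin{equation}\label{map ZV}
(1+\epsilon^2A\beta\cdot p)\,q-(1+\epsilon^2A\beta\cdot q)\,p=\epsilon\,(p\times Aq+q\times Ap)
\end{equation}
defines a birational map $\t x=\Phi_\epsilon(x)$, which is a Kahan-type discretization of \eqref{ZV}. It has the integrals
\begin{equation}\label{int ZV}
\cH_\epsilon=\frac{|x|^2+\epsilon^2(\beta\cdot x)^2}{D(x)},\qquad
\cK_\epsilon=\frac{x\cdot Ax+2\beta\cdot x+\epsilon^2(\tr A)(\beta\cdot x)^2}{D(x)},
\end{equation}
where
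$$
D(x)=1+\epsilon^2\big(A_2A_3x_1^2+A_3A_1x_2^2+A_1A_2x_3^2\big),
$$
and it preserves the volume form $dx_1\wedge dx_2\wedge dx_3/D(x)^2$.
\end{theorem}

As $\epsilon\to0$, the integrals tend to $2H$ and $2K$. They are therefore independent for small $\epsilon$, unless the vector field vanishes identically.

\begin{proof}
\emph{Step 1: the map is birational and of Kahan type.}
Put $Bx=x\times\beta$, $a=A\beta$ and $2Q(p,q)=p\times Aq+q\times Ap$. Then $\det(I\pm\epsilon B)=1+\epsilon^2|\beta|^2$, and
$$
p=(I-\epsilon B)^{-1}x,\qquad q=(I+\epsilon B)^{-1}\t x.
$$
Equation \eqref{map ZV} is linear in $q$, and its matrix equals $I$ at $p=0$. So it defines a rational map which is regular at the origin and fixes it. The substitution $x\leftrightarrow\t x$, $\epsilon\mapsto-\epsilon$ interchanges $p$ and $q$ and changes the sign of both sides. Hence $\Phi_{-\epsilon}=\Phi_\epsilon^{-1}$.

Multiplication by $I-\epsilon^2B^2$ brings \eqref{map ZV} to the form
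\begin{equation}\label{expanded}
\t x-x-\epsilon B(x+\t x)=(I-\epsilon^2B^2)\big(2\epsilon Q(p,q)-\epsilon^2(a\cdot p)q+\epsilon^2(a\cdot q)p\big).
\end{equation}
The right-hand side is bilinear in $x,\t x$ and equals $2\epsilon Q(x,\t x)+O(\epsilon^2)$. It changes sign under the substitution above, so its symmetric part is odd in $\epsilon$ and its skew-symmetric part is even. Thus \eqref{expanded} has the form \eqref{type}.

\smallskip
\emph{Step 2: multiplicative form of the equations.}
The remaining claims are identities between rational functions of $(x,\epsilon,A,\beta)$, regular at $x=0$ for all admissible parameters. By continuity we may assume that $\epsilon\ne0$ and that the $A_k$ are distinct. Replacing $(A,\beta)$ by $(\epsilon A,\epsilon\beta)$, we may set $\epsilon=1$. Put
$$
\alpha_1=A_3-A_2,\qquad \alpha_2=A_1-A_3,\qquad \alpha_3=A_2-A_1,
$$
choose square roots $r_k^2=\alpha_k$, and let $\rho_1=r_2r_3$, $\rho_2=r_3r_1$, $\rho_3=r_1r_2$. Introduce
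$$
p_0=1+a\cdot p,\qquad q_0=1+a\cdot q,\qquad y_k=\rho_kp_k,\qquad \eta_k=\rho_kq_k .
$$
The first component of \eqref{map ZV} is $p_0q_1-q_0p_1=\alpha_1(p_2q_3+p_3q_2)$. Since $\rho_1\alpha_1=\rho_2\rho_3$, the system becomes
\begin{equation}\label{dET}
p_0\eta_k-q_0y_k=y_i\eta_j+y_j\eta_i,\qquad \{i,j,k\}=\{1,2,3\}.
\end{equation}
Call $\sigma\in\{\pm1\}^3$ \emph{even} if $\sigma_1\sigma_2\sigma_3=1$. For the four even $\sigma$, set
$$
u_\sigma=p_0-\sigma\cdot y,\qquad v_\sigma=q_0+\sigma\cdot\eta .
$$
These are affine functions of $x$ and of $\t x$, respectively. Using $\sigma_i\sigma_j=\sigma_k$, we get
$$
u_\sigma v_\sigma=p_0q_0-y\cdot\eta+\sum_{k}\sigma_k\big(p_0\eta_k-q_0y_k-y_i\eta_j-y_j\eta_i\big).
$$
So \eqref{dET} says that all four products are equal:
\begin{equation}\label{Cremona}
u_\sigma v_\sigma=w\quad\text{for all even }\sigma,\qquad w:=p_0q_0-y\cdot\eta .
\end{equation}
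Note that $w=u_\sigma=v_\sigma=1$ at the origin.

\smallskip
\emph{Step 3: three pairs of planes.}
Consider the six affine functions
$$
X_k^\pm(x)=1+A_k\,\beta\cdot x\mp\rho_kx_k .
$$
By \eqref{pq}, $\beta\cdot x=\beta\cdot p$ and $\beta\cdot\t x=\beta\cdot q$. Therefore
\begin{align*}
1+A_1\beta\cdot x&=p_0-\alpha_3\beta_2p_2+\alpha_2\beta_3p_3, & x_1&=p_1+\beta_2p_3-\beta_3p_2,\\
1+A_1\beta\cdot \t x&=q_0-\alpha_3\beta_2q_2+\alpha_2\beta_3q_3, & \t x_1&=q_1-\beta_2q_3+\beta_3q_2 .
\end{align*}
With $\lambda=(r_2\beta_3-r_3\beta_2)/r_1$, this gives
\begin{equation}\label{planes}
\begin{aligned}
X_1^+(x)&=p_0-y_1+\lambda(y_2+y_3)=\tfrac{1-\lambda}2\,u_{+++}+\tfrac{1+\lambda}2\,u_{+--},\\
X_1^-(\t x)&=q_0+\eta_1+\lambda(\eta_2+\eta_3)=\tfrac{1+\lambda}2\,v_{+++}+\tfrac{1-\lambda}2\,v_{+--}.
\end{aligned}
\end{equation}
Substituting $v_\sigma=w/u_\sigma$, we obtain the first of the identities
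\begin{equation}\label{swap}
X_1^-(\t x)=\frac{w\,X_1^+(x)}{u_{+++}\,u_{+--}},\qquad
X_1^+(\t x)=\frac{w\,X_1^-(x)}{u_{-+-}\,u_{--+}} .
\end{equation}
The second one follows from the first by the change $r_2\mapsto-r_2$, which reverses the signs of $\rho_1$ and $\rho_3$. The same identities hold after a cyclic permutation of the indices. Consequently, the three quadratic polynomials
$$
R_k=X_k^+X_k^-=(1+A_k\beta\cdot x)^2-\alpha_i\alpha_jx_k^2
$$
are all multiplied by the same factor:
\begin{equation}\label{cofactor}
R_k(\t x)=J\,R_k(x),\qquad J=\frac{w^2}{\prod_\sigma u_\sigma}.
\end{equation}

\smallskip
\emph{Step 4: the integrals.}
Let $N_H$ and $N_K$ be the numerators in \eqref{int ZV}. Comparing the coefficients of $1$, $\beta\cdot x$, $(\beta\cdot x)^2$ and $x_1^2,x_2^2,x_3^2$, one finds
$$
R_k=D+A_kN_K+A_k(A_k-\tr A)N_H,\qquad k=1,2,3.
$$
The determinant of this linear system is the Vandermonde determinant of the $A_k$. Hence $D$, $N_H$, $N_K$ are linear combinations of the $R_k$, and each of them satisfies \eqref{cofactor}. This proves that $\cH_1$ and $\cK_1$ are integrals, and that $J=D(\t x)/D(x)$.

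\smallskip
\emph{Step 5: the volume form.}
Write $u=\mathcal U\,(1,x)^{T}$ and $v=\mathcal V\,(1,\t x)^T$ with $4\times4$ matrices $\mathcal U,\mathcal V$. The linear maps $(p_0,p)\mapsto(1,x)$ and $(q_0,q)\mapsto(1,\t x)$ have the same determinant $1+|\beta|^2$. The matrices of $(p_0,p)\mapsto u$ and $(q_0,q)\mapsto v$ are invertible and differ by the signs of three columns. So $\det\mathcal V=-\det\mathcal U\neq0$.

Number the even $\sigma$ by $0,1,2,3$. Then
$$
\bigwedge_{j=1}^3d\log\frac{u_j}{u_0}=\det\mathcal U\;\frac{dx_1\wedge dx_2\wedge dx_3}{\prod_\sigma u_\sigma},
$$
and similarly for $v$. By \eqref{Cremona}, the two logarithmic forms differ by a sign. It follows that
$$
\det\frac{\partial\t x}{\partial x}=\frac{\prod_\sigma v_\sigma}{\prod_\sigma u_\sigma}=J^2=\frac{D(\t x)^2}{D(x)^2}.\qedhere
$$
\end{proof}

Expansion of the coefficients in \eqref{expanded} shows the leading correction to Kahan's scheme:
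$$
\t x-x=2\epsilon f(x,\t x)+\epsilon^2\,\beta\times A(x\times\t x)+O(\epsilon^3).
$$
For $\beta=0$ there is no correction at all, and $\Phi_\epsilon$ is the map of \cite{HK}.

Since $\Phi_\epsilon$ preserves $\cH_\epsilon$ and the volume form, it is a Poisson map for the bracket
$$
\{F_1,F_2\}=\tfrac12D^2\det(\nabla\cH_\epsilon,\nabla F_1,\nabla F_2),
$$
a deformation of the Lie--Poisson bracket of $so(3)$. The same holds with $\cK_\epsilon$ in place of $\cH_\epsilon$. The proof above also yields the solution of the discrete system.

\begin{proposition}\label{prop geom}
For generic $A,\beta,\epsilon$, the map $\Phi_\epsilon$ has the following properties.
\begin{enumerate}
\item[(a)] The generic level set of \eqref{int ZV} is a smooth quartic curve of genus one in $\bbC P^3$, and $\Phi_\epsilon$ acts on it as a translation. Thus $\Phi_\epsilon^n(x)$ is an elliptic function of $n$.
\item[(b)] $\deg\Phi_\epsilon^n=2n^2+1$.
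\end{enumerate}
For all admissible parameters, $\deg\Phi_\epsilon^n\le2n^2+1$.
\end{proposition}

\begin{proof}
Set $\epsilon=1$. For $\tau\in\{\pm1\}^3$, let $b_\tau$ be the intersection of the three planes $X_k^{\tau_k}=0$. If $\beta=0$, these are the eight distinct points $y=\tau$, and $u_\sigma(b_\tau)=\pm2$ for even $\sigma,\tau$. So, for generic parameters, the $b_\tau$ are eight distinct points, and no $u_\sigma$ vanishes at an even one. They are the base points of the net spanned by $R_1,R_2,R_3$.

(a) The three quadrics meet transversally, so by Bertini's theorem the generic curve
$$
C=\{N_H=hD,\ N_K=kD\}
$$
is a smooth intersection of two quadrics. By Theorem~\ref{th ZV}, the vector field $D^2\,\nabla\cH_1\times\nabla\cK_1$ is invariant under $\Phi_1$. On $C$ it equals
$$
\nabla(N_H-hD)\times\nabla(N_K-kD).
$$
This field is dual to the Poincar\'e residue form, so it is holomorphic and nowhere zero on $C$. An automorphism of a genus one curve preserving such a field is a translation.

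(b) By \eqref{Cremona}, $\Phi_1$ is the standard Cremona involution from the homogeneous coordinates $u$ to the homogeneous coordinates $v$. By \eqref{planes} and its analogues, the vertices of the coordinate tetrahedron for $u$ are the points $b_{-\sigma}$, and those for $v$ are the points $b_\sigma$, with $\sigma$ even. By \eqref{swap}, $\Phi_1(b_\sigma)=b_{-\sigma}$, and $\Phi_1$ is a local isomorphism at $b_\sigma$. So the singularity patterns are
$$
\{u_\sigma=0\}\longrightarrow b_\sigma\longrightarrow b_{-\sigma}\longrightarrow\{v_\sigma=0\}.
$$
The rest is the standard computation, cf.\ \cite{DO,GG,ASW2}. The lift of $\Phi_1$ to the blow-up of the eight points is an isomorphism in codimension one. Let $L$ be the class of a plane, and let $E_+$ and $E_-$ be the sums of the exceptional classes over the even and the odd points. Then
$$
\Phi_1^*L=3L-2E_-,\qquad \Phi_1^*E_+=4L-3E_-,\qquad \Phi_1^*E_-=E_+ .
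$$
By induction, $(\Phi_1^n)^*L=(2n^2+1)L-n(n+1)E_--n(n-1)E_+$.

The last claim holds because the degrees of iterates cannot increase under specialization of the parameters.
\end{proof}

\section{Second example: arbitrary quadratic Nambu systems}\label{sec Nambu}

Suppose first that \eqref{Nambu} has an equilibrium, and move it to the origin. The gradients of $H$ and $K$ are linearly dependent there. The vector field is unchanged by unimodular linear combinations of $H$ and $K$, so we may assume that
\begin{equation}\label{Nambu normal}
H=\tfrac12\,x\cdot Gx,\qquad K=\tfrac12\,x\cdot Ax+\beta\cdot x,\qquad \dot x=Gx\times(Ax+\beta).
\end{equation}
Here $G$ and $A$ are arbitrary symmetric matrices, possibly singular. We write $G^\#$ for the adjugate matrix, so that $GG^\#=(\det G)I$.

\begin{theorem}\label{th Nambu}
Put $Bx=Gx\times\beta$ and $a=AG^\#\beta$, and let $I\pm\epsilon B$ be invertible. Then the relations
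\begin{equation}\label{map Nambu}
\begin{gathered}
x=p-\epsilon Bp,\qquad \t x=q+\epsilon Bq,\\
(1+\epsilon^2a\cdot p)\,q-(1+\epsilon^2a\cdot q)\,p=\epsilon\,(Gp\times Aq+Gq\times Ap)
\end{gathered}
\end{equation}
define a birational map $\Phi_\epsilon$, which is a Kahan-type discretization of \eqref{Nambu normal}. It has the integrals
\begin{equation}\label{int Nambu}
\begin{aligned}
\cH_\epsilon&=\frac{x\cdot Gx+\epsilon^2(\det G)(\beta\cdot x)^2}{D(x)},\\
\cK_\epsilon&=\frac{x\cdot Ax+2\beta\cdot x+\epsilon^2\tr(G^\#A)(\beta\cdot x)^2}{D(x)},
\end{aligned}
\end{equation}
where $D(x)=1+\epsilon^2\,Gx\cdot A^\#Gx$. It preserves the form $dx_1\wedge dx_2\wedge dx_3/D(x)^2$, and $\deg\Phi_\epsilon^n\le2n^2+1$.
\end{theorem}

\begin{proof}
Step 1 of the proof of Theorem~\ref{th ZV} applies with the present $B$ and $a$, and with $2Q(p,q)=Gp\times Aq+Gq\times Ap$. The invariance statements are identities between rational functions of $(x,\epsilon,G,A,\beta)$, regular at $x=0$ for all admissible parameters, and the degree bound survives specialization. So we may assume that $G$ is invertible and that $G^{-1}A$ has distinct eigenvalues.

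The change $(G,\epsilon)\mapsto(sG,\epsilon/s)$ leaves $\Phi_\epsilon$, $D$ and $\cK_\epsilon$ unchanged and multiplies $\cH_\epsilon$ by $s$. We use it to make $\det G=1$.

Next, let $x=Mx'$ with $\det M=1$, and replace $(G,A,\beta)$ by $(M^TGM,\,M^TAM,\,M^T\beta)$. We have
$$
M^Tu\times M^Tv=M^{-1}(u\times v),\qquad (M^TGM)^\#=M^{-1}G^\#M^{-T}.
$$
Therefore $B$ turns into $M^{-1}BM$ and $a$ into $M^Ta$, and formulas \eqref{map Nambu}, \eqref{int Nambu} keep their form. Take for the columns of $M$ a $G$-orthonormal basis of eigenvectors of $G^{-1}A$. Then $\det M=\pm1$, and we can achieve $\det M=1$ by changing the sign of a column. Now $G=I$ and $A$ is diagonal, and the claims are those of Theorem~\ref{th ZV} and Proposition~\ref{prop geom}.
\end{proof}

Again the integrals tend to $2H$ and $2K$, so they are independent for small $\epsilon$ if the vector field is non-zero.

The theorem covers a three-dimensional lift of the whole family \eqref{planar}. In coordinates $(x,y,z)$, take
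$$
H=xz,\qquad K=z^2-y^2+\tfrac14x^2+\tfrac23cx.
$$
Then
$$
\dot x=2xy,\qquad \dot y=\tfrac12x^2+\tfrac23cx-2z^2,\qquad \dot z=-2yz,
$$
and eliminating $z^2$ on the level $K=-b/2$ gives \eqref{planar}. We do not claim that the corresponding map \eqref{map Nambu} projects to the planar map of \cite{PSZ}.

The systems not covered by Theorem~\ref{th Nambu} turn out to need no repair.

\begin{proposition}\label{prop rest}
If a system \eqref{Nambu} has no equilibrium in $\bbC^3$, then its Kahan map \eqref{Kahan} preserves volume and has two independent polynomial integrals.
\end{proposition}

\begin{proof}
By assumption, no combination $\lambda H+\mu K$ with $(\lambda,\mu)\neq(0,0)$ has a critical point. In particular, the quadratic parts of all these combinations are degenerate. A pencil of singular conics has a common singular point or a common line. So either the quadratic parts have a common kernel vector, or they are spanned by $x_1x_3$ and $x_2x_3$ in suitable coordinates.

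In the second case, after a linear change of $H$ and $K$,
$$
\lambda H+\mu K=x_3(\lambda x_1+\mu x_2)+(\lambda\gamma+\mu\beta)\cdot x+\text{const}
$$
with constant vectors $\gamma,\beta$. This function has a critical point as soon as $(\lambda\gamma+\mu\beta)\cdot(\mu,-\lambda,0)=0$. That homogeneous equation has a non-trivial solution, a contradiction.

So there is a common kernel vector, and we may assume that $H=h(x_1,x_2)$ and $K=k(x_1,x_2)+\kappa x_3$. Kahan's scheme commutes with affine changes of variables. Since $h$ has no critical point, such a change gives $h=x_2-\nu x_1^2$, with $\nu$ possibly zero. The system becomes
$$
\dot x_1=\kappa,\qquad \dot x_2=2\kappa\nu x_1,\qquad \dot x_3=r(x_1,x_2),
$$
with $\deg r\le2$. Its Kahan map is
$$
\t x_1=x_1+2\epsilon\kappa,\qquad \t x_2=x_2+2\epsilon\kappa\nu(x_1+\t x_1),\qquad \t x_3=x_3+P(x_1,h),
$$
where $P$ is a polynomial. It is triangular, preserves volume, and preserves $h$. If $\kappa=0$, then $x_1$ is a second integral. If $\kappa\ne0$, choose a polynomial $S$ with $S(x_1+2\epsilon\kappa,h)-S(x_1,h)=P(x_1,h)$. Then $x_3-S(x_1,h)$ is a second integral.
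\end{proof}

Theorem~\ref{th Nambu} and Proposition~\ref{prop rest} together prove the main result announced in the Introduction.

\section{An obstruction to symmetric repairs}\label{sec nogo}

The integrals \eqref{int ZV} have the form
\begin{equation}\label{fractional}
\frac{F+\epsilon^2N_2+O(\epsilon^3)}{1+\epsilon^2D_2+O(\epsilon^3)},
\end{equation}
where $F$ is a non-zero linear combination of the functions \eqref{HK ZV}, and the numerator and the denominator are polynomials in $x$ of degree at most two. For a generic gyrostat, a symmetric repair can never produce such an integral.

\begin{theorem}\label{th nogo}
Let the $A_k$ be distinct and $\beta\neq0$. Suppose that a symmetric Kahan-type discretization of \eqref{ZV} has an integral of the form \eqref{fractional}. Then $F$ is proportional to $K-A_kH$ for an index $k$ with $\beta_k=0$.

In particular, there is no such integral if $\beta_1\beta_2\beta_3\ne0$. If exactly one $\beta_k$ vanishes, there are no two such integrals with independent limits.
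\end{theorem}

\begin{proof}
Put $m=(x+\t x)/2$ and $d=(\t x-x)/2$. Then $f(x,\t x)=f(m)-Q(d)$, where $Q(d)=d\times Ad$. Solving \eqref{type} with $W_\epsilon=0$ for $d$, we get
$$
d=\epsilon f+\epsilon^3\big(g-Q(f)\big)+O(\epsilon^4).
$$
Here $f=f(m)$, and $g=g_0(m,m)$ has degree at most two. The function \eqref{fractional} equals $F+\epsilon^2(N_2-FD_2)+O(\epsilon^3)$, and $F(\t x)-F(x)=2\nabla F(m)\cdot d$. So its conservation implies, at order $\epsilon^3$,
$$
\nabla F\cdot\big(g-Q(f)\big)+\dot N_2-F\dot D_2=0,
$$
where a dot denotes the derivative along $f$. From now on we write $x$ for $m$. The terms with $g$ and $N_2$ have degree at most three. Whatever the adjustment is, we thus need
\begin{equation}\label{obstruction}
\deg\big(\nabla F\cdot Q(f)+F\dot D_2\big)\le3 .
\end{equation}
Put $n=Ax+\beta$, $\varphi=\beta\cdot x$ and $E=D_2-|n|^2$. Since $f=x\times n$ and $\dot n=Af$, we have
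\begin{equation}\label{aux}
x\cdot Af=-\dot\varphi,\qquad n\cdot Af=\tfrac12(|n|^2)^{\displaystyle\cdot},\qquad x\cdot n=2K-\varphi .
\end{equation}
We also put $v=x\times Ax$, the quadratic part of $f$. The quadratic form $|x|^2$ is irreducible. It is coprime to $x\cdot Ax$, because the $A_k$ are distinct.

\smallskip
\emph{Case 1: $F=H$.} By \eqref{aux} and $x\times f=(x\cdot n)x-|x|^2n$,
$$
x\cdot Q(f)=(x\times f)\cdot Af=-(x\cdot n)\dot\varphi-H\,(|n|^2)^{\displaystyle\cdot}.
$$
So \eqref{obstruction} reads $\deg\big(H\dot E-(x\cdot n)\dot\varphi\big)\le3$. The terms of degree five show that $\deg\dot E\le2$. The terms of degree four then show that $|x|^2$ divides $(x\cdot Ax)(\beta\cdot v)$. Hence it divides
$$
\beta\cdot v=\alpha_1\beta_1x_2x_3+\alpha_2\beta_2x_3x_1+\alpha_3\beta_3x_1x_2 .
$$
This form contains no squares, so it vanishes. Then $\beta=0$, a contradiction.

\smallskip
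\emph{Case 2: $F=K-\lambda H$.} Replacing $A$ by $A-\lambda I$ changes neither $f$ nor $Q$, so we may assume that $F=K$. By \eqref{aux} and $n\times f=|n|^2x-(x\cdot n)n$,
$$
n\cdot Q(f)=(n\times f)\cdot Af=-|n|^2\dot\varphi-\big(K-\tfrac12\varphi\big)(|n|^2)^{\displaystyle\cdot}.
$$
So \eqref{obstruction} reads
$$
\deg\Big(K\dot E-|n|^2\dot\varphi+\tfrac12\varphi\,(|n|^2)^{\displaystyle\cdot}\Big)\le3 .
$$
As before, $\deg\dot E\le2$, and the terms of degree four show that $x\cdot Ax$ divides
$$
|Ax|^2(\beta\cdot v)-(\beta\cdot x)(A^2x\cdot v)=\beta\cdot\big(A^2x\times(v\times x)\big).
$$
Since $v\times x=|x|^2Ax-(x\cdot Ax)x$, the form $x\cdot Ax$ divides $|x|^2\,\beta\cdot(A^2x\times Ax)$. Hence it divides
$$
\beta\cdot(Ax\times A^2x)=\alpha_1\beta_1A_2A_3\,x_2x_3+\alpha_2\beta_2A_3A_1\,x_3x_1+\alpha_3\beta_3A_1A_2\,x_1x_2 .
$$
This form contains no squares either, so it vanishes. In terms of the original matrix $A$,
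$$
\beta_k(A_i-\lambda)(A_j-\lambda)=0\qquad\text{whenever }\{i,j,k\}=\{1,2,3\}.
$$
As $\beta\neq0$, we must have $\lambda=A_k$ for some $k$. The equation with this $k$ then gives $\beta_k=0$.
\end{proof}

The theorem applies in particular to Kahan's original map. It matches the known count of integrals of that map \cite{PPS,ASW}: one for each vanishing component of $\beta\ne0$.

\section{Conclusions}

The problem of integrable adjustments posed in \cite{PSZ} has a positive solution for all quadratic Nambu systems in dimension three. The repair \eqref{map Nambu} has a simple structure. Kahan's map is applied only to the homogeneous quadratic part of the vector field, where it is already integrable. It takes the point $[1+\epsilon^2a\cdot p:p]$ of $\bbC P^3$ to the point $[1+\epsilon^2a\cdot q:q]$. The linear part of the vector field enters through two projective transformations, one before and one after this step.

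The result is bilinear but not symmetric, and by Theorem~\ref{th nogo} this is unavoidable for the generic gyrostat if the integrals are to have the form \eqref{fractional}. That theorem does not exclude symmetric schemes with integrals of higher degree, and it does not prove that the unadjusted map has positive algebraic entropy. We leave both questions open.

\end{document}
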